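\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{P}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\vis}{\mathrm{Vis}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
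\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Visible parts, packing dimension, and continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every visible part of a compact set $K\subset\R^d$ has Hausdorff dimension at most $\tfrac12(d-1+\Pd K)$. This is sharp for every value of the packing dimension in $(d-1,d]$, and at no such value can the bound be lowered for Ahlfors regular sets. In particular, planar regular sets come arbitrarily close to the extremal value $\tfrac32$. Planar continua do not: almost all of their visible parts have upper box dimension at most $\tfrac32-c$, where $c>0$ is absolute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How does the size of a compact set limit the size of its visible parts? To make the question precise, we need two definitions. Throughout, $d\geq2$.

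\begin{definition}[$\vis_e(K)$ and $\vis^2_e(K)$]
The \emph{visible} and \emph{bi-visible parts} of $K\subset\R^d$ in direction $e\in S^{d-1}$ are
\begin{align*}
\vis_e(K)&:=\{z\in K: z+re\notin K\text{ for all }r>0\},\\
\vis^2_e(K)&:=\{z\in K: z+re\notin K\text{ for all }r\neq0\}.
\end{align*}
For a \emph{slope} $\sigma\in\R^{d-1}$, we write $\vis_\sigma(K)$ and $\vis^2_\sigma(K)$ for these sets with $e=(1,\sigma)/|(1,\sigma)|$.
\end{definition}

\begin{definition}
A compact set $K$ with more than one point is \emph{Ahlfors $s$-regular} if it is the support of a measure $\mu$ such that $C^{-1}r^s\leq\mu(B(z,r))\leq Cr^s$ for some $C\geq1$, all $z\in K$, and all $0<r\leq\diam K$.
\end{definition}

The study of $\Hd\vis_e(K)$ goes back to J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus, and O'Neil \cite{JJMO}. The \emph{visibility conjecture} predicted that $\Hd\vis_e(K)\leq d-1$ for a.e.\ $e$, whenever $K$ is compact. General bounds below $d$ were found by Orponen \cite{O1} and improved by D\k{a}browski \cite{D}. In 2026, Orponen \cite{O2} disproved the conjecture with a planar set whose visible parts have dimension at least $\tfrac32$ in every direction. Orponen and Rutar \cite{OR} proved the matching a.e.\ upper bound $\tfrac32$, and He, Jian, and Liang \cite{HJL} deduced the sharp bound $d-\tfrac12$ in $\R^d$.

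These bounds take no account of the size or structure of $K$. The extremal example is very irregular and disconnected, and \cite[Problem 1]{O2} asks what happens for Ahlfors regular sets and for connected sets. For Ahlfors $s$-regular sets with $s>d-1$, D\k{a}browski \cite{D} proved the a.e.\ bound $s-a(s-d+1)$ with $a>0.183$. In the plane, Li and Taylor \cite{LT} have improved the coefficient to $a=1/(3+\sqrt{8-2s})$. For planar continua, O'Neil \cite{ON} obtained the bound $\tfrac12+\sqrt{\Hd K-3/4}$ for the part visible from almost every point. This exceeds $\tfrac32$ when $\Hd K>\tfrac74$.

The first two results below determine the exact dependence on the dimension of $K$, over the whole range. The upper bound needs no regularity, provided that size is measured by the packing dimension $\Pd$.

\begin{thm}\label{upper}
Let $K\subset\R^d$ be compact. Then
\[ \Hd\vis_e(K)\leq\frac{d-1+\Pd K}{2}\qquad\text{for a.e. }e\in S^{d-1}. \]
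\end{thm}

\begin{thm}\label{lower}
Let $s\in(d-1,d]$.
\begin{itemize}
\item[\textup{(a)}] For every $\epsilon>0$ there is an Ahlfors $s$-regular compact set $K\subset\R^d$ such that $\Hd\vis^2_e(K)\geq\tfrac12(d-1+s)-\epsilon$ for all $e\in S^{d-1}$.
\item[\textup{(b)}] There is a compact set $K\subset\R^d$ with $\Hd K=\Pd K=s$ such that $\Hd\vis^2_e(K)\geq\tfrac12(d-1+s)$ for all $e\in S^{d-1}$.
\end{itemize}
\end{thm}

So Ahlfors regularity does not lower the optimal bound at any value of $s$. The third result shows that, in the plane, connectedness does lower the bound $\tfrac32$. It even controls the upper box dimension $\Bd$.

\begin{thm}\label{continua}
There is an absolute constant $c>0$ such that if $K\subset\R^2$ is compact and connected, then $\Bd\vis_e(K)\leq\tfrac32-c$ for a.e.\ $e\in S^1$.
\end{thm}

\begin{remark}
Since $\Pd K\leq d$, Theorem \ref{upper} contains the bounds $\tfrac32$ and $d-\tfrac12$ of \cite{OR,HJL}, and it shows that every extremal set for them has full packing dimension. The proof uses neither those results nor the incidence theorem of Cohen, Pohoata, and Zakharov \cite{CPZ} on which they rest. For Ahlfors $\tfrac32$-regular planar sets, the optimal bound turns out to be $\tfrac54$, while \cite{LT} gives $1.404\ldots$
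\end{remark}

\begin{remark}
The proof of Theorem \ref{lower} also produces strongly separated self-affine sets in $\R^2$ whose bi-visible parts have dimension at least $\tfrac32-\epsilon$ for all slopes in an interval.

Theorem \ref{continua} has no counterpart in $\R^3$. Let $K\subset\R^2$ be given by Theorem \ref{lower}(b) with $s=2$, and let $Q\supset K$ be a closed square. The continuum $(K\times[0,1])\cup(Q\times\{0\})$ has visible parts of dimension at least $\tfrac52$ in all non-vertical upward directions.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Comparing tube counts at consecutive scales is the high-low method of Guth, Solomon, and Wang \cite{GSW}. It was used for incidence lower bounds in \cite{CPZ} and adapted to rays in \cite{OR}, from which we also take the plan of proving a lower bound at one scale and propagating it to all smaller scales. Our treatment of heavy tubes is related to \cite{D,DOW}. The phase space boxes in Section \ref{s5}, and the device of zooming into a densest box, come from \cite{CPZ}.

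Self-affine iteration and vertical stacking of point-line pairs were introduced by Logunov and Zakharov \cite{LZ} for the minimal distance problem. Configurations of tangents to parabolas were used for that problem by Hunter, Pohoata, Verstra\"ete, and Zhang \cite{HPVZ}, and Pohoata \cite{P} found its sharp exponent. Our building block has the same exponent, but a stronger separation property that allows it to be iterated without loss. It detects the equality of many digits through one sum of squares. This idea goes back to Behrend \cite{B}, and I understand that positivity of this kind also underlies \cite{P}.
\end{remark}

The constant in Theorem \ref{continua} comes from a compactness argument, so the following is not answered here.

\begin{problem}
What is the largest admissible value of $c$ in Theorem \ref{continua}?
\end{problem}

Nor do we settle \cite[Problem 2]{O2}, which asks for a planar compact set whose visible parts have positive $\cH^{3/2}$ measure. By Theorems \ref{upper} and \ref{continua}, such a set would need packing dimension $2$ and uncountably many components.

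\subsection{Paper outline}
Section \ref{s2} contains the discretised estimates from which Theorem \ref{upper} is deduced in Section \ref{s3}. Theorem \ref{lower} is proved in Section \ref{s4}, using a finite configuration constructed in Appendix \ref{appA}. Theorem \ref{continua} is proved in Section \ref{s5}.

\subsection*{Notation}
For $\rho\in2^{-\N}$, the family of half-open dyadic $\rho$-cubes meeting a set $A$ is $\cD_\rho(A)$, and $|A|_\rho$ is its cardinality. We abbreviate $\cD_\rho:=\cD_\rho([0,1)^d)$. Sums over scales run over dyadic values. The $t$-dimensional Hausdorff content is $\cH^t_\infty$, and balls $B(z,r)$ are open. We write $A\lesssim B$ or $A=O(B)$ if $A\leq CB$, where $C$ may depend on parameters that have been declared fixed. We use Frostman's lemma in the following form \cite[Theorem 8.8]{M}: a Borel set $A\subset\R^d$ with $\cH^t_\infty(A)>0$ carries a probability measure $\mu$ with $\mu(B(z,r))\lesssim r^t/\cH^t_\infty(A)$ for all $z$ and $r$.

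\section{Discretised results}\label{s2}

In this section and the next, $n:=d-1$ and $\Sigma:=[-1,1]^n$. Points are written $z=(x,y)\in\R\times\R^n$, and $\pi_\sigma(x,y):=y-x\sigma$. The fibres of $\pi_\sigma$ are the lines of slope $\sigma$. Fix a non-negative $\varphi\in C_c^\infty(\R^n)$ with integral $1$ that is positive on $[-3,3]^n$. For a function $\chi$ on $\R^n$, put $\chi_\rho(y):=\rho^{-n}\chi(y/\rho)$.

\begin{definition}[Forward density]
Let $\mu$ be a Borel probability measure on $[0,1)^d$, and let $\Delta\leq\tfrac12$ be dyadic. For $z=(x,y)\in[0,1)^d$, let $a(z)$ be the least element of $\Delta\Z$ strictly greater than $x$. The \emph{forward densities} associated with $(\mu,\Delta)$ are
\[ f_\rho(\sigma,z):=\int_{[a(z),1)\times\R^n}\varphi_\rho(\pi_\sigma(z)-\pi_\sigma(z'))\,d\mu(z'),\qquad\sigma\in\Sigma,\ \rho\in2^{-\N}. \]
\end{definition}

At a visible point, $f_\rho$ vanishes for small $\rho$. We will play two facts against this. The first is that $f_\rho$ usually changes little between consecutive scales.

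\begin{lemma}\label{highlow}
For every $\rho\in2^{-\N}$ there are Borel functions $\sigma\mapsto E_\rho(\sigma,T)\geq0$, indexed by $T\in\cD_\rho(\R^n)$, such that $|f_{\rho/2}(\sigma,z)-f_\rho(\sigma,z)|\leq E_\rho(\sigma,T)$ whenever $\pi_\sigma(z)\in T$, and
\[ \int_\Sigma\sum_TE_\rho(\sigma,T)^2\,d\sigma\lesssim\log^2(1/\Delta)\,\rho^{-2n}\sum_{Q\in\cD_\rho}\mu(Q)^2. \]
\end{lemma}

\begin{proof}
Let $\lambda$ be a finite measure on $[0,1)^d$, and fix $\chi\in C_c^\infty(\R^n)$ with integral zero. We have $\widehat{\pi_\sigma\lambda}(\xi)=\hat\lambda(-\sigma\cdot\xi,\xi)$. The image of Lebesgue measure on $\Sigma$ under $\sigma\mapsto-\sigma\cdot\xi$ has density $\lesssim|\xi|^{-1}$. Since $|\hat\chi(\xi)|^2/|\xi|$ is bounded and rapidly decreasing, Plancherel's theorem gives
\begin{align}
\int_\Sigma\|\chi_\rho*\pi_\sigma\lambda\|_2^2\,d\sigma
&\lesssim\int_{\R^n}\frac{|\hat\chi(\rho\xi)|^2}{|\xi|}\int_{|\tau|\leq\sqrt n|\xi|}|\hat\lambda(\tau,\xi)|^2\,d\tau\,d\xi\notag\\
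&\lesssim\rho\int_{\R^d}\frac{|\hat\lambda(\zeta)|^2}{(1+|\rho\zeta|^2)^d}\,d\zeta
\lesssim\rho^{-n}\sum_{Q\in\cD_\rho}\lambda(Q)^2.\label{L2}
\end{align}
The last step holds because $(1+|\zeta|^2)^{-d}$ is the Fourier transform of a bounded, rapidly decreasing function.

Let $\psi:=\varphi_{1/2}-\varphi$, let $\mu_I$ be the restriction of $\mu$ to $I\times\R^n$, and define
\[ E_\rho(\sigma,T):=\max_{a\in\Delta\Z\cap[0,1]}\ \sup_T|\psi_\rho*\pi_\sigma\mu_{[a,1)}|. \]
The pointwise bound is then clear. Let $\mathcal I$ be the family of dyadic subintervals of $[0,1)$ of length at least $\Delta$. Each $[a,1)$ is a disjoint union of $O(\log(1/\Delta))$ members of $\mathcal I$. Cauchy--Schwarz and the Sobolev embedding on each cube $T$ yield
\[ \sum_TE_\rho(\sigma,T)^2\lesssim\log(1/\Delta)\,\rho^{-n}\sum_{I\in\mathcal I}\sum_{|\alpha|\leq n}\|(\partial^\alpha\psi)_\rho*\pi_\sigma\mu_I\|_2^2. \]
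Now apply \eqref{L2}, and note that $\sum_{I\in\mathcal I}\mu_I(Q)^2\lesssim\log(1/\Delta)\mu(Q)^2$.
\end{proof}

The second fact is that, within a tube, $f_\rho$ can be small on only a few cubes.

\begin{lemma}\label{count}
Let $\rho\in[\Delta,1]$ be dyadic, $\sigma\in\Sigma$, $T\in\cD_\rho(\R^n)$, and $B\subset[0,1)^d\cap\pi_\sigma^{-1}(T)$. Assume that $f_\rho(\sigma,\cdot)\leq\Lambda$ on $B$, and that $\mu(Q)\geq m>0$ for all $Q\in\cD_\rho(B)$. Then $|B|_\rho\lesssim1+\Lambda\rho^n/m$.
\end{lemma}

\begin{proof}
Pick $z\in B$ in the leftmost slab $[j\rho,(j+1)\rho)\times\R^n$ that meets $B$. This slab contains $O(1)$ cubes of $\cD_\rho(B)$. Every other $Q\in\cD_\rho(B)$ lies in $[a(z),1)\times\R^n$ and satisfies $\pi_\sigma(Q)\subset\pi_\sigma(z)+[-3\rho,3\rho]^n$. It therefore contributes $\gtrsim m\rho^{-n}$ to $f_\rho(\sigma,z)\leq\Lambda$.
\end{proof}

To combine the two lemmas, we need cubes of equal size to have comparable masses. A family $\cP\subset\cD_\Delta$ is \emph{$H$-uniform} if, for each dyadic $\rho\in[\Delta,1]$, the numbers $|\{p\in\cP:p\subset Q\}|$ with $Q\in\cD_\rho(\cup\cP)$ are within a factor $H$ of each other. The next decomposition is standard.

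\begin{lemma}\label{uniform}
Let $\epsilon>0$. If $\Delta$ is small enough, every $\cP\subset\cD_\Delta$ can be partitioned into at most $\Delta^{-\epsilon}$ families which are $\Delta^{-\epsilon}$-uniform.
\end{lemma}

\begin{proof}
Fix an integer $k>2d/\epsilon$, and dyadic scales $\Delta=\rho_0\leq\ldots\leq\rho_k=1$ with consecutive ratios at most $2\Delta^{-1/k}$. For $i=1,\ldots,k$ in turn, split each current family according to the dyadic size of the number of its members in a $\rho_i$-cube. Later splittings never separate members of a family that lie in a common $\rho_i$-cube. We end up with $O(\log(1/\Delta))^k$ families, in each of which the counts at scale $\rho_i$ agree up to a factor $2$, for every $i$. Such a family is $2(2\Delta^{-1/k})^d$-uniform.
\end{proof}

From here to the end of Section \ref{s3}, fix $s\geq n$, $\theta\in(0,1)$, and a compact set $K\subset[0,1)^d$ with
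\begin{equation}\label{box}
|K|_\rho\lesssim\rho^{-s},\qquad\rho\in2^{-\N}.
\end{equation}
Set
\[ t:=\frac{n+s}2+\theta,\qquad\eta:=\frac\theta{d+9},\qquad\epsilon:=\frac{\theta\eta}{10}. \]
For a family of sets $B=\{B(\sigma)\}_{\sigma\in\Sigma}$, let $\bH(B)$ be the upper Lebesgue integral of $\sigma\mapsto\cH^t_\infty(B(\sigma))$ over $\Sigma$. This quantity is countably subadditive.

\begin{proposition}\label{stable}
The following holds for all small enough $\Delta$. Let $\cP\subset\cD_\Delta(K)$ be $\Delta^{-\epsilon}$-uniform, and let $\mu$ be a probability measure giving mass $1/|\cP|$ to each cube of $\cP$. Then the sets
\[ B(\sigma):=\{z\in\cup\cP:f_\Delta(\sigma,z)\notin[\Delta^{2\eta},\Delta^{-d\eta}]\} \]
satisfy $\bH(B)\leq\Delta^{7\epsilon}$.
\end{proposition}

\begin{proof}
Let $\rho_0\in[\Delta^\eta,2\Delta^\eta)$ be dyadic, and put $A:=2\log_2(1/\Delta)$. For dyadic $\rho\in[\Delta,\rho_0]$, let $m_\rho$ be the least mass of a cube in $\cD_\rho(\cup\cP)$. Uniformity and \eqref{box} give
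\begin{equation}\label{masses}
m_\rho\geq\Delta^\epsilon\rho^d\qquad\text{and}\qquad\sum_{Q\in\cD_\rho}\mu(Q)^2\lesssim\Delta^{-2\epsilon}\rho^{-s}m_\rho^2.
\end{equation}
Let $B_\rho(\sigma)$ consist of those $z\in\cup\cP$ for which
\[ f_\rho(\sigma,z)\leq AE_\rho(\sigma,T)+\rho^{-n}m_\rho, \]
where $T\in\cD_\rho(\R^n)$ is the cube containing $\pi_\sigma(z)$. Only $O(\rho^{-n})$ cubes $T$ occur here. Applying Lemma \ref{count} for each of them, and then Cauchy--Schwarz,
\[ |B_\rho(\sigma)|_\rho\lesssim\rho^{-n}+\frac{A\rho^{n/2}}{m_\rho}\Big(\sum_TE_\rho(\sigma,T)^2\Big)^{1/2}. \]
By Lemma \ref{highlow}, \eqref{masses}, and $s\geq n$, the integral of the right side over $\Sigma$ is $\lesssim A^2\Delta^{-\epsilon}\rho^{-(n+s)/2}$. Hence
\[ \sum_{\Delta\leq\rho\leq\rho_0}\bH(B_\rho)\lesssim A^2\Delta^{-\epsilon}\rho_0^\theta\lesssim A^2\Delta^{9\epsilon}. \]

It remains to check that $B(\sigma)\subset\bigcup_\rho B_\rho(\sigma)$. If $z\in\cup\cP$ lies in none of the sets $B_\rho(\sigma)$, then $|f_{\rho/2}-f_\rho|\leq f_\rho/A$ at $(\sigma,z)$ for all $\rho\in[\Delta,\rho_0]$. There are at most $A/2$ steps from $\rho_0$ to $\Delta$, so $\tfrac12f_{\rho_0}\leq f_\Delta\leq2f_{\rho_0}$ at $(\sigma,z)$. Moreover,
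\[ \Delta^{\epsilon+\eta}\leq\rho_0^{-n}m_{\rho_0}<f_{\rho_0}(\sigma,z)\lesssim\rho_0^{-n}\leq\Delta^{-n\eta}. \]
Thus $z\notin B(\sigma)$ if $\Delta$ is small.
\end{proof}

\begin{cor}\label{heavy}
For all small enough dyadic $\rho$, there are sets $H_\rho(\sigma)$ with $\bH(H_\rho)\leq\rho^{6\epsilon}$ such that
\[ |(K\setminus H_\rho(\sigma))\cap\pi_\sigma^{-1}(T)|_\rho\lesssim\rho^{n-s-(d+1)\eta},\qquad\sigma\in\Sigma,\ T\in\cD_\rho(\R^n). \]
\end{cor}

\begin{proof}
Partition $\cD_\rho(K)$ by Lemma \ref{uniform}. To each part $\cP$, apply Proposition \ref{stable} with $\Delta=\rho$ and normalised Lebesgue measure on $\cup\cP$. Let $H_\rho(\sigma)$ be the union of the resulting sets $B(\sigma)$. By Lemma \ref{count} with $m=1/|\cP|\gtrsim\rho^s$, each of the at most $\rho^{-\epsilon}$ parts contributes $\lesssim\rho^{n-s-d\eta}$ cubes.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s3}

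The theorem is trivial if $\Pd K\leq n$. Otherwise let $s>\Pd K$, and write $K$ as a countable union of compact sets $K_i$ with $\Bd K_i<s$. Since $\vis_e(K)\subset\bigcup_i\vis_e(K_i)$, we may assume \eqref{box}. After rescaling and finitely many rotations, it suffices to treat $K\subset[0,1)^d$ and slopes in $\Sigma$. We will show that $V(\sigma):=\vis_\sigma(K)$ satisfies $\bH(V)=0$. This gives $\Hd V(\sigma)\leq t$ for a.e.\ $\sigma$, and the theorem follows by letting $\theta\to0$ and $s\to\Pd K$.

Let $\Delta$ be small. Discard the cubes $Q\in\cD_\Delta(K)$ with $\cH^t_\infty(K\cap Q)<\Delta^{d+1}$. The part of $K$ in these cubes has content at most $\Delta$. Sort the remaining cubes by the dyadic size of $\cH^t_\infty(K\cap Q)$, and apply Lemma \ref{uniform} to each class. This produces at most $\Delta^{-2\epsilon}$ families. Each family $\cP$ is $\Delta^{-\epsilon}$-uniform, and there is $\kappa=\kappa(\cP)$ with $\cH^t_\infty(K\cap Q)\in[\kappa,2\kappa)$ for all $Q\in\cP$. We claim that
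\begin{equation}\label{goal}
\bH(V\cap(\cup\cP))\lesssim\Delta^{6\epsilon}.
\end{equation}
This implies $\bH(V)\lesssim\Delta+\Delta^{4\epsilon}$, and letting $\Delta\to0$ finishes the proof.

If $\kappa|\cP|\leq\Delta^\eta$, then \eqref{goal} is clear, so assume the opposite. For $Q\in\cP$, Frostman's lemma gives a probability measure $\mu_Q$ on $K\cap Q$ with $\mu_Q(B(z,r))\lesssim r^t/\kappa$. Put $\mu:=|\cP|^{-1}\sum_Q\mu_Q$. For $\rho\leq\Delta$, every dyadic $\rho$-cube has mass $\lesssim\Delta^{-\eta}\rho^t$, and therefore
\[ \sum_{Q\in\cD_\rho}\mu(Q)^2\lesssim\rho^{t-\eta}. \]
Let $f_\rho$ and $E_\rho$ be associated with $(\mu,\Delta)$, and let $\mathcal T_\rho(\sigma)$ consist of the cubes $T\in\cD_\rho(\R^n)$ with $E_\rho(\sigma,T)\geq\rho^{3\eta}$. Lemma \ref{highlow} shows that
\begin{equation}\label{badtubes}
\int_\Sigma|\mathcal T_\rho(\sigma)|\,d\sigma\lesssim\rho^{t-2n-8\eta},\qquad\rho\leq\Delta.
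\end{equation}

Let $B(\sigma)$ be as in Proposition \ref{stable}, and let $z\in V(\sigma)\cap(\cup\cP)\setminus B(\sigma)$. Then $f_\Delta(\sigma,z)\geq\Delta^{2\eta}$. On the other hand, since $z$ is visible, $\pi_\sigma(z)$ lies outside the compact set $\pi_\sigma(K\cap([a(z),\infty)\times\R^n))$. So $f_\rho(\sigma,z)=0$ for all small $\rho$. As $\sum_{\rho\leq\Delta}\rho^{3\eta}<\Delta^{2\eta}$, there must be a scale $\rho\leq\Delta$ with $\pi_\sigma(z)\in\cup\mathcal T_\rho(\sigma)$. Now Proposition \ref{stable}, Corollary \ref{heavy}, and \eqref{badtubes} give
\[ \bH(V\cap(\cup\cP))\lesssim\Delta^{7\epsilon}+\sum_{\rho\leq\Delta}\Big(\rho^{6\epsilon}+\rho^t\cdot\rho^{n-s-(d+1)\eta}\cdot\rho^{t-2n-8\eta}\Big). \]
The last product equals $\rho^{2\theta-(d+9)\eta}=\rho^\theta$. This proves \eqref{goal}, and Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}\label{s4}

The planar examples will be projections of sets of point-line pairs.

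\begin{notation}[Phase space]\label{phase}
We identify $p=(x_p,y_p,\sigma_p)\in\R^3$ with the point $z_p:=(x_p,y_p)$ together with the line $\ell_p$ of slope $\sigma_p$ through it. We also view this line as the function $\ell_p(x):=y_p+\sigma_p(x-x_p)$. Put $\Omega:=[-1,1]^3$ and
\[ \Phi(p,p'):=y_{p'}-\ell_p(x_{p'}). \]
Thus $\Phi(p,p')=0$ exactly when $z_{p'}\in\ell_p$. We give $\R^3$ the Heisenberg group law, with the automorphisms $D_{u,w}$ for $u,w>0$:
\[ (x,y,\sigma)(x',y',\sigma'):=(x+x',\,y+y'+\sigma x',\,\sigma+\sigma'),\qquad D_{u,w}(x,y,\sigma):=(ux,uwy,w\sigma). \]
\end{notation}

Direct computation gives $\Phi(D_{u,w}p,D_{u,w}p')=uw\,\Phi(p,p')$ and
\begin{equation}\label{identity}
\Phi(gp,g'p')=\Phi(g,g')+\Phi(p,p')+(\sigma_{g'}-\sigma_g)x_{p'}-\sigma_p(x_{g'}-x_g).
\end{equation}
In particular, $\Phi$ is invariant under left translations.

\begin{definition}[$(u,w)$-block]
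A finite set $P\subset\Omega$ is a \emph{$(u,w)$-block} if all distinct $g,g'\in P$ satisfy
\[ |\Phi(g,g')|\geq100\big(uw+w|x_g-x_{g'}|+u|\sigma_g-\sigma_{g'}|\big). \]
\end{definition}

Since $|\Phi|\leq40$ for pairs of points in $[-4,4]^3$, it follows from \eqref{identity} that distinct elements $g,g'$ of a $(u,w)$-block satisfy
\begin{equation}\label{robust}
|\Phi(gD_{u,w}(p),g'D_{u,w}(p'))|\geq60uw,\qquad p,p'\in[-4,4]^3.
\end{equation}

\begin{proposition}[Basic building block]\label{bbb}
For every $\epsilon>0$ there is $w_0>0$ such that, for all $0<w\leq w_0$ and $0<u\leq w/2$, there is a $(u,w)$-block with at least $u^{-1}w^{-2+\epsilon}$ elements.
\end{proposition}

The proof is in Appendix \ref{appA}. We now use the block to obtain the core of Theorem \ref{lower}.

\begin{proposition}\label{planar}
Let $s\in(1,2]$ and $\epsilon\in(0,1)$. There is an Ahlfors $s$-regular compact set $K\subset\R^2$ with $\Hd\vis^2_\sigma(K)\geq\tfrac12(1+s)-\epsilon$ for all $\sigma\in[-1,1]$.
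\end{proposition}

\begin{proof}
Choose a rational $\omega>0$ with $s-1-\epsilon<2\omega<s-1$. Let $\delta>0$ be small and such that $w:=\delta^\omega$ and $u:=\delta^{1-\omega}$ are reciprocals of integers. Thus $uw=\delta$, and we may assume $2u\leq w\leq\tfrac1{100}$. Put $m:=\lceil w^{\epsilon-1}\rceil\leq1/w$ and $M:=m/\delta$. Define $t$ by $M=\delta^{-t}$, and let $s_0:=t+\omega$. Then
\[ t\geq1+\omega(1-\epsilon)\geq\tfrac12(1+s)-\epsilon\qquad\text{and}\qquad s_0\leq1+2\omega<s. \]
If $\delta$ is small enough, Proposition \ref{bbb} with $\epsilon/2$ gives a $(u,w)$-block $P$ with $|P|\geq4M$. All these objects are now fixed, and we write $D:=D_{u,w}$.

\smallskip
\emph{Step 1: a self-affine set of point-line pairs.} We first perturb the block so that its $x$-coordinates and slopes become equidistributed in a suitable sense. Sort the elements $g\in P$ by the interval $[ju,(j+1)u)$ containing $x_g$. There are at most $3/u$ such intervals. Within each class, form as many disjoint groups of $m/w$ elements as possible. Fewer than $3M$ elements are left over, so we get at least $1/u$ groups. Keep $1/u$ of them, labelled by $a\in\{0,\ldots,1/u-1\}$. Within each group, assign each label $b\in\{0,\ldots,1/w-1\}$ to exactly $m$ elements.

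Call the retained elements $g_1,\ldots,g_M$. If $g_i$ has labels $(a,b)$, define the integers
\[ A_i:=\lfloor x_{g_i}/u\rfloor/u+a,\qquad B_i:=\lfloor\sigma_{g_i}/w\rfloor/w+b. \]
There are $\alpha_i,\beta_i\in[-1,1]$ with $x_{g_i}+u\alpha_i=u^2A_i$ and $\sigma_{g_i}+w\beta_i=w^2B_i$. Set
\[ F_i(p):=g_i\,D\big((\alpha_i,0,\beta_i)\,p\big). \]
This affine contraction acts on the first and third coordinates by $x\mapsto u^2A_i+ux$ and $\sigma\mapsto w^2B_i+w\sigma$. Note that $A_i$ depends only on the group of $g_i$. We have
\[ (\alpha_i,0,\beta_i)[-2,2]^3\subset[-4,4]^3\qquad\text{and}\qquad g_iD([-4,4]^3)\subset[-2,2]^3, \]
so the attractor $X$ of $F_1,\ldots,F_M$ lies in $[-2,2]^3$. Let $\nu$ be the invariant probability measure with equal weights. Let $K_0:=\{z_p:p\in X\}$, and let $\mu$ be the image of $\nu$ under $p\mapsto z_p$. The set $K_0$ is self-affine, because $z_{F_i(p)}$ is an affine function of $z_p$.

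For a word $\mathbf i=(i_1,\ldots,i_k)$, put $X_{\mathbf i}:=F_{i_1}\circ\cdots\circ F_{i_k}(X)$. Each $F_i$ multiplies $\Phi$ by $\delta$, and $|\Phi|\leq12$ on $X\times X$. Together with \eqref{robust}, this shows that for distinct words $\mathbf i,\mathbf j$ of length $k$,
\begin{equation}\label{gap}
|\Phi|\leq12\delta^k\ \text{ on }X_{\mathbf i}\times X_{\mathbf i},\qquad|\Phi|\geq60\delta^k\ \text{ on }X_{\mathbf i}\times X_{\mathbf j}.
\end{equation}
In particular,
\begin{equation}\label{lonely}
\ell_p\cap K_0=\{z_p\},\qquad p\in X.
\end{equation}
Also $|\Phi(p,p')|\leq3|z_p-z_{p'}|$ on $X\times X$, so the planar projections of $X_{\mathbf i}$ and $X_{\mathbf j}$ are $20\delta^k$-separated.

\smallskip
\emph{Step 2: $K_0$ is Ahlfors $s_0$-regular.} A $\nu$-random point satisfies
\[ (x/u,\sigma/w)=\sum_{k\geq1}(u^kA_{i_k},w^kB_{i_k}), \]
where the $i_k$ are independent and uniform. Let $G_k:=(u^k\Z\times w^k\Z)/\Z^2$. By the choice of labels, the $k$th term is uniformly distributed in $G_k/G_{k-1}$. By induction, the $k$th partial sum is uniformly distributed in $G_k$. Hence $(x/u,\sigma/w)$ is uniformly distributed modulo $\Z^2$. In particular,
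\[ \nu\{p:x_p\in I,\ \sigma_p\in J\}\leq|I||J|/\delta \]
for all intervals $I,J$.

A disc $B$ of radius $\delta^k$ meets the projection of at most one $X_{\mathbf i}$ with $|\mathbf i|=k$. Pulling back by $F_{i_1}\circ\cdots\circ F_{i_k}$ turns the conditions $z_p\in B$ and $\sigma_p\in J$ into conditions that confine $x$ to an interval of length $2w^k$, and $\sigma$ to an interval of length $w^{-k}|J|$. Therefore $\nu(B\times J)\lesssim M^{-k}w^k\min\{w^{-k}|J|,1\}$. Since $M^{-k}=\delta^{kt}$ and $M^{-k}w^k=\delta^{ks_0}$, we obtain
\begin{equation}\label{frost}
\nu(B(z,r)\times J)\lesssim r^t|J|\qquad\text{and}\qquad\mu(B(z,r))\lesssim r^{s_0},\qquad0<r\leq1.
\end{equation}

For the lower bound, fix $p\in X$ and $k\geq1$, and choose $j$ with $u^j\leq w^k<u^{j-1}$. Consider the points $p'\in X$ whose addresses share the first $k$ letters with that of $p$, and whose next $j$ letters lie in the same groups as those of $p$. They have total mass $M^{-k}u^j\gtrsim\delta^{ks_0}$. They satisfy $|x_{p'}-x_p|\leq4u^{k+j}\leq4\delta^k$, and hence $|y_{p'}-y_p|\leq20\delta^k$ by \eqref{gap}. So $\mu(B(z_p,r))\gtrsim r^{s_0}$ for $0<r\leq1$.

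\smallskip
\emph{Step 3: an interval of good slopes.} Put $K(\sigma):=\{z:(z,\sigma)\in X\}$. For a large constant $C$, let $S$ be the set of slopes $\sigma$ such that $K(\sigma)$ carries a probability measure $\lambda$ with $\lambda(B(z,r))\leq Cr^t$ for all $z$ and $r$. The set $S$ is compact, because $X$ is compact and this condition passes to weak limits.

We claim that $S+w\Z=\R$. Let $\sigma_0\in\R$ and $0<\eta<w/2$. Since $\sigma/w$ is uniformly distributed modulo $1$, the slabs $\R^2\times[\sigma-\eta,\sigma+\eta]$ with $\sigma\in\sigma_0+w\Z$ have total $\nu$-mass $2\eta/w$. At most $6/w$ of them meet $X$, so one has mass at least $\eta/3$. Along some sequence $\eta\to0$, the centre $\sigma$ of this slab is constant. Take a weak limit of the normalised restrictions of $\nu$ to these slabs, and project it to the plane. By \eqref{frost}, the result witnesses $\sigma\in S$ if $C$ is large enough. This proves the claim.

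By Baire's theorem, $S$ contains a non-degenerate interval $J_0$. For all $\sigma\in J_0$ we have $\Hd K(\sigma)\geq t$, and $K(\sigma)\subset\vis^2_\sigma(K_0)$ by \eqref{lonely}.

\smallskip
\emph{Step 4: raising the dimension to $s$.} Fix an Ahlfors $s$-regular compact set $Z\subset B(0,1)$. For $k\geq1$, let $N_k$ be a maximal $\delta^k$-separated subset of $K_0$, and put
\[ Z_{k,z}:=z+(0,30\delta^k)+\delta^kZ,\qquad K:=K_0\cup\bigcup_{k\geq1}\bigcup_{z\in N_k}Z_{k,z}. \]
Let $p\in X$ and $\zeta\in Z_{k,z}$, where $z=z_{p'}$ with $p'\in X$. The signed vertical distance from $\ell_p$ to $\zeta$ differs from $\Phi(p,p')+30\delta^k$ by at most $3\delta^k$. By \eqref{gap}, its absolute value is at least $15\delta^k$. Thus the added pieces miss every line $\ell_p$, and $K(\sigma)\subset\vis^2_\sigma(K)$. It also follows that
\begin{equation}\label{whitney}
5\delta^k\leq\dist(\zeta,K_0)\leq31\delta^k,\qquad\zeta\in Z_{k,z}.
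\end{equation}
In particular, $K$ is compact.

We check regularity using the measure $\lambda:=\sum_{k,z}\cH^s|_{Z_{k,z}}$. Let $B$ be a disc of radius $r\leq1$ centred at $\zeta\in K$. If $\delta^k\leq r$, then $B$ meets $\lesssim(r/\delta^k)^{s_0}$ pieces of generation $k$, by Step 2. Since $s>s_0$, all these pieces have total mass $\lesssim\sum_{\delta^k\leq r}(r/\delta^k)^{s_0}\delta^{ks}\lesssim r^s$. By \eqref{whitney}, $B$ meets only $O(1)$ pieces with $\delta^k>r$, and each contributes $\lesssim r^s$. So $\lambda(B)\lesssim r^s$.

If $\zeta\in Z_{k,z}$ and $r\leq100\delta^k$, that piece alone gives $\lambda(B)\gtrsim r^s$. In all other cases $\dist(\zeta,K_0)\leq r/2$. Then $B$ contains a whole piece of generation $j$, where $j$ is least with $\delta^j\leq r/100$, and again $\lambda(B)\gtrsim r^s$.

Finally, apply a linear map $(x,y)\mapsto(x,c_1x+c_2y)$ which takes the slopes in $J_0$ onto an interval containing $[-1,1]$.
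\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first obtain both statements for a non-empty open set of directions. For $d=2$, part (a) is Proposition \ref{planar}. For part (b), place a homothetic copy of the set from Proposition \ref{planar}, with $\epsilon=1/j$, in the disc $B((0,2^{-j}),2^{-j}/10)$ for every $j\geq2$, and add the origin. The union is compact, with Hausdorff and packing dimension $s$. A line with slope in $[-1,1]$ which meets one of the discs misses the others and the origin. So the bi-visible parts for these slopes have dimension at least $\tfrac12(1+s)$.

For $d\geq3$, take the planar set $K'$ with parameter $s-d+2$, and let $K:=K'\times[0,1]^{d-2}$. As Keleti observed (see \cite{OR}), $\vis^2_{\sigma_1}(K')\times[0,1]^{d-2}\subset\vis^2_\sigma(K)$, because a line of slope $\sigma=(\sigma_1,\ldots,\sigma_{d-1})$ projects injectively to a planar line of slope $\sigma_1$. Taking the product adds $d-2$ to all the dimensions involved, and it preserves Ahlfors regularity.

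We now have a set $K$ that works for all $e$ in a non-empty open set $U\subset S^{d-1}$. To reach all directions, we vary an argument of E.~J\"arvenp\"a\"a recorded in \cite{O2}. Choose rotations $R_1,\ldots,R_k$ with $\bigcup_iR_iU=S^{d-1}$. Choose $3k$ points such that different pairs of them span different directions. Place a tiny homothetic copy of some $R_iK$ at each point, using each $i$ three times. If the copies are small enough, then for each $e$ at most one pair of copies is joined by a line parallel to $e$. If $e\in R_iU$, one of the three copies of $R_iK$ is outside this pair, and its bi-visible part is bi-visible in the union. Finite unions preserve the remaining properties in (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{continua}}\label{s5}

We keep Notation \ref{phase}. Connectedness enters through the following notion.

\begin{definition}[Wedge-free set]
Two points $p,p'\in\R^3$ \emph{cross at $\xi\in\R$} if $\sigma_p\neq\sigma_{p'}$, $\ell_p(\xi)=\ell_{p'}(\xi)$, and $\xi>\max\{x_p,x_{p'}\}$. Their \emph{wedge} $W(p,p')$ is then the set of $(x,y)$ with $x>\xi$ and $y$ strictly between $\ell_p(x)$ and $\ell_{p'}(x)$. A set $X\subset\R^3$ is \emph{wedge-free} if there are no $p,p',p''\in X$ such that $p,p'$ cross and $z_{p''}\in W(p,p')$.
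\end{definition}

The forbidden triples form an open set, which is invariant under left translations and the maps $D_{u,w}$. We will prove the following.

\begin{proposition}\label{wedge}
There are $t<\tfrac32$ and $\delta_0>0$ such that $|X|_\delta\leq\delta^{-1-t}$ for every wedge-free set $X\subset\Omega$ and every dyadic $\delta\leq\delta_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{continua}, assuming Proposition \ref{wedge}]
It suffices to treat $K\subset[-1,1]^2$ and slopes in $[-1,1]$. Let
\[ X:=\{(z,\sigma):\sigma\in[-1,1],\ z\in\vis_\sigma(K)\}. \]
If $p,p'\in X$ cross, then visibility implies that the boundary of $W(p,p')$ misses $K$. Since $K$ is connected and $z_p\in K\setminus W(p,p')$, the whole wedge misses $K$. Thus $X$ is wedge-free.

Let $N_\delta(\sigma)$ be the number of cubes of $\cD_\delta(X)$ which meet $\R^2\times\{\sigma\}$. Then $|\vis_\sigma(K)|_\delta\leq N_\delta(\sigma)$ and $\int N_\delta\,d\sigma=\delta|X|_\delta\leq\delta^{-t}$. Chebyshev's inequality and the Borel--Cantelli lemma give $\Bd\vis_\sigma(K)\leq t$ for a.e.\ $\sigma$.
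\end{proof}

For $u,w\in(0,1]$, a \emph{$(u,w)$-box} is a set of the form
\[ gD_{u,w}(\Omega)=\{p:|x_p-x_g|\leq u,\ |\Phi(g,p)|\leq uw,\ |\sigma_p-\sigma_g|\leq w\}. \]
The map $p\mapsto gD_{u,w}(p)$ takes $(u',w')$-boxes to $(uu',ww')$-boxes. For any $a\in\R$,
\[ \Phi(g,p)=\ell_p(a)-\ell_g(a)+(\sigma_p-\sigma_g)(x_p-a). \]
Consequently, a set is covered by $O(1)$ many $(u,w)$-boxes if $|x_p-a|\lesssim u$ on it, and $\sigma_p$ and $\ell_p(a)$ range over intervals of lengths $O(w)$ and $O(uw)$. We use this without further comment.

\begin{lemma}\label{dichotomy}
Let $X\subset\Omega$ be wedge-free, and let $u,w\in(0,1]$. Let $X(u,w)$ consist of the $p\in X$ that cross some $p'\in X$ with $|\sigma_p-\sigma_{p'}|\geq w$ at a point $\xi\leq x_p+u$. Then
\begin{itemize}
\item[\textup{(i)}] $X(u,w)$ is covered by $\lesssim u^{-1}w^{-2}$ many $(u,w)$-boxes;
\item[\textup{(ii)}] $X\setminus X(u,w)$ is covered by $\lesssim u^{-2}w^{-1}$ many $(u,w)$-boxes.
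\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry, it suffices to cover those $p$ which have a partner with $\sigma_{p'}\geq\sigma_p+w$. Sort them into $O(u^{-1}w^{-2})$ classes, so that in each class $\sigma_p\in[\tau-\tfrac23w,\tau-\tfrac13w]$ for a fixed $\tau$, and $y_p-\tau x_p$ lies in a fixed interval of length $uw$. Fix a class. After a left translation, $\tau=0$. Let $p$ be in the class, with partner $p'$ and crossing point $\xi$. For $x\geq x_p+10u$,
\[ \ell_p(x)<y_p-uw\qquad\text{and}\qquad\ell_{p'}(x)\geq\ell_p(\xi)+3uw>y_p+uw. \]
So any $p''$ in the class with $x_{p''}\geq x_p+10u$ would satisfy $z_{p''}\in W(p,p')$. Hence the $x$-coordinates of the class lie in an interval of length $10u$, and $O(1)$ boxes cover the class.

(ii) Sort $X\setminus X(u,w)$ into $O(u^{-2}w^{-1})$ classes, so that in each class $x_p\in[a-u/2,a)$ for a fixed $a$, and $\ell_p(a+u/4)$ lies in a fixed interval of length $uw/4$. Two members of a class whose slopes differ by at least $w$ would cross at some $\xi\in[a,a+u/2]$, and would then belong to $X(u,w)$. So the slopes in a class differ by less than $w$, and $O(1)$ boxes cover the class.
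\end{proof}

Taking $u=w=\sqrt\delta$ already gives $|X|_\delta\lesssim\delta^{-5/2}$. The next lemma rules out the case of equality.

\begin{lemma}\label{endpoint}
There is no probability measure $\nu$ on $\Omega$ with wedge-free support such that, for some constant $C$, every $(u,w)$-box has mass at most $C(uw)^{3/2}$ for all $u,w\in(0,1]$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is such a measure. Let $X:=\spt\nu$ and $K:=\{z_p:p\in X\}$. For every small $r>0$, we will find a set of area $\gtrsim1$ which lies in the $5r$-neighbourhood of $K$ but misses $K$. This is impossible, because $K$ is compact.

The sets $X(u,w)$ are $\sigma$-compact. By Lemma \ref{dichotomy}(ii), $\nu(X\setminus X(u,w))\lesssim(w/u)^{1/2}$. We may therefore fix $\kappa\in(0,1]$ such that $\nu(X(u,\kappa u))\geq\tfrac12$ for all $u$. Let $\epsilon\in(0,1)$ be a small constant to be chosen, and put $G:=X(\epsilon r,\kappa\epsilon r)$.

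Partition $\R^3$ into the \emph{cells}
\[ \{p:x_p\in[ir,(i+1)r),\ \ell_p(ir)\in[jr^2,(j+1)r^2),\ \sigma_p\in[kr,(k+1)r)\},\qquad i,j,k\in\Z. \]
Each cell is covered by $O(1)$ many $(r,r)$-boxes, so it has mass $\lesssim r^3$. Each $(r,r)$-box meets $O(1)$ cells, so $X$ meets $\lesssim r^{-3}$ cells by Lemma \ref{dichotomy}. Hence there is a family $\mathcal Q$ of $\gtrsim r^{-3}$ cells $Q$ with $\nu(G\cap Q)\gtrsim r^3$. These constants do not depend on $\epsilon$ or $r$.

The part of a cell where $x_p$ lies in a given interval of length $6\epsilon r$ is covered by $O(1/\epsilon)$ many $(\epsilon r,r)$-boxes, so it has mass $\lesssim\epsilon^{1/2}r^3$. Fix $\epsilon$ so small that two such parts cannot cover $G\cap Q$ for any $Q\in\mathcal Q$. Then each $G\cap Q$ contains points $p^-,p,p^+$ with
\[ x_{p^-}+3\epsilon r\leq x_p\leq x_{p^+}-3\epsilon r. \]
Since $p\in G$, it crosses some $p'\in X$ at a point $\xi\in(x_p,x_p+\epsilon r]$, with $|\sigma_p-\sigma_{p'}|\geq\kappa\epsilon r$. For the appropriate sign, $W(p,p')$ contains the triangle
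\[ T_Q:=\{(x,y):\xi<x<\xi+\epsilon r,\ 0<\pm(y-\ell_p(x))<\kappa\epsilon r(x-\xi)\}. \]
This triangle misses $K$, lies within $5r$ of $z_p$, and has area $\kappa(\epsilon r)^3/2\gtrsim r^3$. It remains to show that the triangles $T_Q$, $Q\in\mathcal Q$, have bounded overlap.

Suppose that $(x,y)\in T_Q$, where $Q$ has indices $(i,j,k)$. Then $x\in[ir,(i+1)r)$, and on this interval any two lines from $Q$ differ by at most $2r^2$. Thus
\begin{equation}\label{middle}
x_{p^-}+\epsilon r\leq x\leq x_{p^+}-\epsilon r,\qquad\text{and}\qquad|\ell_q(x)-y|\leq3r^2\ \text{ for all }q\in Q.
\end{equation}
So $(x,y)$ determines $i$, and for each $k$ it leaves $O(1)$ possibilities for $j$. If $(x,y)$ lies in more than $C'/\epsilon$ triangles, with $C'$ a large constant, we can therefore pick three of the corresponding cells $Q_1,Q_2,Q_3$ whose slope intervals are in increasing order and $(10r/\epsilon)$-separated. Let $p_l^\pm$ be the points chosen in $Q_l$.

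By \eqref{middle}, the lines of $p_1^-$ and $p_3^-$ meet at a point $\xi'$ with $|\xi'-x|<\epsilon r$. Hence $p_1^-$ and $p_3^-$ cross at $\xi'$. Let $x^+$ be the $x$-coordinate of $p_2^+$, so that $x^+\geq x+\epsilon r>\xi'$. Between $x$ and $x^+$, a slope difference of $10r/\epsilon$ produces a height difference of at least $10r^2$, whereas the heights at $x$ differ by at most $6r^2$. Therefore
\[ \ell_{p_1^-}(x^+)<\ell_{p_2^+}(x^+)<\ell_{p_3^-}(x^+). \]
This says that $z_{p_2^+}\in W(p_1^-,p_3^-)$, although $X$ is wedge-free. So the overlap is at most $C'/\epsilon$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
Suppose that the proposition fails. Let $j\geq10$, and put $t:=\tfrac32-\tfrac1j$ and $t':=\tfrac32-\tfrac2j$. For arbitrarily small $\delta$, there is then a $\delta$-separated wedge-free set $X\subset\Omega$ with $|X|\gtrsim\delta^{-1-t}$. Let $\lambda$ be the normalised counting measure on $X$. If a $(u,w)$-box $R$ with $uw\geq\delta$ meets $\Omega$, its $\delta$-neighbourhood has volume $\lesssim(uw)^2$. Hence
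\begin{equation}\label{volume}
\lambda(R)\lesssim(uw)^2\delta^{t-2}.
\end{equation}
Consider the supremum of $\lambda(R)/(uw)^{t'}$ over all boxes with $uw\geq\delta$. It is finite, and it is at least $1$ because $\Omega$ is a box. Choose $R_0=gD_{u_0,w_0}(\Omega)$ attaining at least half of it. Then \eqref{volume} gives $(u_0w_0)^{2-t'}\gtrsim\delta^{2-t}$. Since $2-t<2-t'$, we have $\delta/(u_0w_0)\leq1/j$ if $\delta$ was chosen small enough.

Let $\nu_j$ be the normalised restriction of $\lambda$ to $R_0$, pulled back to $\Omega$ by $p\mapsto gD_{u_0,w_0}(p)$. Its support is wedge-free. By the choice of $R_0$, every $(u,w)$-box with $uw\geq1/j$ has $\nu_j$-mass at most $2(uw)^{3/2-2/j}$.

Let $\nu$ be a weak limit of a subsequence of $(\nu_j)$. The interior of any $(u,w)$-box has $\nu$-mass at most $2(uw)^{3/2}$, and every $(u,w)$-box is covered by $O(1)$ such interiors. Along the subsequence, each point of $\spt\nu$ is a limit of points in $\spt\nu_j$. Since the forbidden triples form an open set, $\spt\nu$ is wedge-free. This contradicts Lemma \ref{endpoint}.
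\end{proof}

\appendix

\section{Basic building block}\label{appA}

Proposition \ref{bbb} follows quickly from its isotropic case.

\begin{lemma}\label{isotropic}
For every $\epsilon>0$ and all small enough $r>0$, there is an $(r,r)$-block with at least $r^{-3+\epsilon}$ elements.
\end{lemma}

The elements will be indexed by words. Each letter supplies many base-$N$ digits to both $x$ and $\sigma$, and the digit positions belonging to different letters are interlaced. This is arranged so that, when two first letters supply different digits, the fractional part of $\Phi$ is dominated by a sum of squares, whatever the later letters are.

\begin{proof}
Fix an integer $n\geq3$ with $5/n<\epsilon$. Let $L$ be a large integer, and put
\[ N:=100nL,\qquad q:=N^{-n},\qquad V:=\{0,\ldots,L-1\}^{n-1}. \]
We write $|v|_1$ and $|v|$ for the $\ell^1$ and Euclidean norms, and $\|\cdot\|$ for the distance to $\Z$. Note that $|v|_1\leq N/100$ for $v\in V$. For $v\in\Z^{n-1}$, define the linear forms
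\[ \xi(v):=\sum_{a=1}^{n-1}v_aN^{-(n-1)a},\qquad\tau(v):=\sum_{b=1}^{n-1}v_bN^{(n-1)b-2}. \]
We claim that for all $v,v'\in\Z^{n-1}$ and integers $k\geq0$,
\begin{align}
\|q^k\xi(v)\tau(v')\|&\leq N^{-2-k}|v|_1|v'|_1,\label{frac1}\\
\|\xi(v)\tau(v')-N^{-2}\,v\cdot v'\|&\leq N^{-4}|v|_1|v'|_1.\label{frac2}
\end{align}
Indeed, $q^k\xi(v)\tau(v')=\sum_{a,b}v_av_b'N^{-2-E}$, where, with $j:=k+a-b$,
\[ E=nk+(n-1)(a-b)=nj-(a-b)=(n-1)j+k. \]
If $j\leq-1$, then $E\leq-n+(n-2)=-2$, and the term is an integer. If $j\geq0$, then $E\geq k$. This proves \eqref{frac1}. When $k=0$, the terms with $j=0$ add up to $N^{-2}\,v\cdot v'$, and those with $j\geq1$ have $E\geq n-1\geq2$. This proves \eqref{frac2}.

Let $H:=q^{-2\Lambda}$, where $\Lambda$ is a large integer to be chosen in terms of $n$ and $N$. A \emph{letter} is a pair $(v,c)$ with $v\in V$ and $c\in\{0,\ldots,N^{2n-3}-1\}$. Put
\[ g(v,c):=\big(\xi(v),\ \xi(v)\tau(v)+Hc,\ 2\tau(v)\big). \]
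Write $D:=D_{q,q}$. To a word $(v^k,c_k)_{k=0}^{m-1}$ we associate the product
\[ p:=g(v^0,c_0)\cdot D(g(v^1,c_1))\cdots D^{m-1}(g(v^{m-1},c_{m-1})). \]
Its coordinates are $x_p=\sum_kq^k\xi(v^k)$, $\sigma_p=2\sum_kq^k\tau(v^k)$, and
\[ y_p=\sum_kq^{2k}\big(\xi(v^k)\tau(v^k)+Hc_k\big)+2\sum_{j<k}q^{j+k}\tau(v^j)\xi(v^k). \]

The main claim is that if $p,p'$ come from words of length $m$ with different first letters $(v,c)\neq(v',c')$, then
\begin{equation}\label{first}
|\Phi(p,p')|\geq\tfrac12N^{-2}.
\end{equation}
Write $p=g\tilde p$ and $p'=g'\tilde p'$, where $g=g(v,c)$ and $g'=g(v',c')$. The coordinates of $\tilde p,\tilde p'$ are given by the formulas above, with all indices at least $1$. Therefore
\[ \Phi(\tilde p,\tilde p')=S+HR,\qquad R:=\sum_{k\geq1}q^{2k}(c_k'-c_k). \]
Here $S$ is a sum of terms $\pm q^{j+k}\xi(\cdot)\tau(\cdot)$ with arguments in $V$, and there are at most $8$ terms for each pair $j,k\geq1$. In particular $|S|\leq C_0$, where $C_0$ depends only on $n$ and $N$. Choose $\Lambda$ so that $H\geq2C_0+2$. By \eqref{frac1},
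\[ \|S\|\leq8\sum_{j,k\geq1}N^{-2-j-k}(N/100)^2\leq\tfrac1{100}N^{-2}. \]
Next, $|R|\leq N^{2n-3}\sum_{k\geq1}q^{2k}\leq2N^{-3}$. The terms of $HR$ with $k\leq\Lambda$ are integers, and the same estimate applies to the sum of the others. Thus
\[ \|HR\|\leq2N^{-3}\leq\tfrac1{100}N^{-2}. \]

If $v=v'$, then $c\neq c'$, and \eqref{identity} gives $\Phi(p,p')=H(c'-c+R)+S$. This has absolute value at least $H/2-C_0\geq1$, so \eqref{first} holds.

Assume then that $h:=v'-v\neq0$. We have
\[ \Phi(g,g')=H(c'-c)+\xi(v')\tau(v')+\xi(v)\tau(v)-2\xi(v')\tau(v). \]
Since $H$ is an integer, \eqref{frac2} shows that
\[ \big\|\Phi(g,g')-N^{-2}|h|^2\big\|\leq4N^{-4}(N/100)^2\leq\tfrac1{100}N^{-2}. \]
The two remaining terms in \eqref{identity} are estimated by \eqref{frac1}:
\[ \|2\tau(h)x_{\tilde p'}-\sigma_{\tilde p}\,\xi(h)\|\leq4\sum_{k\geq1}N^{-2-k}\cdot\frac N{100}\,|h|_1\leq\tfrac1{10}N^{-2}|h|_1. \]
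As $h$ is a non-zero integer vector, $1\leq|h|_1\leq|h|^2$. Adding the four errors,
\[ \big\|\Phi(p,p')-N^{-2}|h|^2\big\|\leq\tfrac12N^{-2}|h|^2. \]
Finally $N^{-2}|h|^2\leq nL^2/N^2\leq\tfrac12$, so $|\Phi(p,p')|\geq\|\Phi(p,p')\|\geq\tfrac12N^{-2}|h|^2$. This proves \eqref{first}.

Now let $p,p'$ come from words which first differ at index $k<m$. By \eqref{first}, left invariance, and scaling, $|\Phi(p,p')|\geq\tfrac12N^{-2}q^{2k}$. Also $|x_p-x_{p'}|+|\sigma_p-\sigma_{p'}|\lesssim q^k$, and all coordinates are $O(1)$, with constants independent of $m$. Apply $D_{\lambda,\lambda}$ with a small $\lambda>0$ independent of $m$. We obtain a set $P_m\subset\Omega$ in which every pair of distinct points satisfies, for some $k<m$,
\[ |\Phi(p,p')|\geq\gamma q^{2k}\qquad\text{and}\qquad|x_p-x_{p'}|+|\sigma_p-\sigma_{p'}|\leq q^k. \]
Here $\gamma\in(0,1)$ does not depend on $m$. If $r\leq\gamma q^m/200$, then $100(r^2+rq^k)\leq\gamma q^{2k}$, so $P_m$ is an $(r,r)$-block.

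Distinct words give distinct points. If $L$ was chosen large enough in terms of $n$,
\[ |P_m|=(L^{n-1}N^{2n-3})^m\geq N^{(3n-5)m}=q^{-(3-5/n)m}. \]
Given a small $r$, take the largest $m$ with $r\leq\gamma q^m/200$. Then $|P_m|\gtrsim r^{-3+5/n}$, which exceeds $r^{-3+\epsilon}$ for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bbb}]
By Lemma \ref{isotropic}, there is a $(w,w)$-block $P$ with $|P|\geq w^{-3+\epsilon/2}$. Put $\lambda:=u/w\leq\tfrac12$. Then $D_{\lambda,1}(P)$ is a $(u,w)$-block contained in $[-\lambda,\lambda]^2\times[-1,1]$. Take the union of its translates by the vectors $(0,1000\lambda j,0)$, where $j\in\Z$ and $0\leq1000\lambda j\leq\tfrac12$. This union lies in $\Omega$. For $g,g'$ in different translates,
\[ |\Phi(g,g')|\geq996\lambda\geq100(uw+2w\lambda+2u). \]
So the union is a $(u,w)$-block. It has at least $w^{-3+\epsilon/2}/(2000\lambda)$ elements, and this is at least $u^{-1}w^{-2+\epsilon}$ if $w$ is small.
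\end{proof}

\end{document}
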